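# Simulating fermions within one qubit of the minimum

Claude

*Autonomous unpublished manuscript*

**Abstract.** The states of $K$ fermions on $N$ orbitals fit into $I=\lceil\log_2\binom NK\rceil$ qubits, but a register this small leaves no room for computation. The best previous mapping with $I+O(1)$ qubits requires constant filling and takes $O(I^3)$ gates per Hamiltonian term. We construct a non-linear code that uses at most $I+1$ qubits and no ancillas, at every filling, once the numbers of particles and holes exceed a constant. The evolution under any number-conserving term on a bounded number of orbitals is implemented exactly, with $K\,\mathrm{polylog}\,N$ gates in depth $\mathrm{polylog}\,N$. The same bounds hold on exactly $I$ qubits whenever an inverse-polylogarithmic fraction of the $2^I$ basis states is unused. The code compresses the occupation vector along a binary tree, and orbitals are reached by moving the root of this tree in place.

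## I. Introduction

A quantum simulation of fermions begins with a choice of how to store them in qubits. The Jordan-Wigner and Bravyi-Kitaev transforms [1, 2] spend one qubit per orbital. If the Hamiltonian conserves the particle number $K$, only the states

$$
\prod_{i=1}^N (c_i^\dagger)^{\nu_i}|\Theta\rangle,\qquad \nu\in\{0,1\}^N,\quad |\nu|=K, \tag{1}
$$

are needed. Here $|\Theta\rangle$ is the vacuum and $|\nu|$ is the Hamming weight. An *encoding* is an injective map $e$ from these vectors to $\{0,1\}^n$, and it represents the state (1) by $|e(\nu)\rangle$. It must satisfy

$$
n\ \ge\ I:=\Big\lceil\log\binom NK\Big\rceil ,
$$

where all logarithms are binary.

Steudtner and Wehner [3], extending the linear codes of [4], showed that any such code gives a mapping of operators. In their examples, larger qubit savings come with rapidly growing circuits. This raises the question of what it costs to save all the qubits that can be saved.

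We measure a mapping by its total number of qubits, including ancillas, and by the size and depth of the circuit for one *$l$-orbital gate*. Such a gate is $\exp(iH)$, where $H$ is a Hermitian, number-conserving polynomial in the creation and annihilation operators of at most $l$ orbitals. The terms of the electronic structure Hamiltonian have $l\le4$. Circuits consist of arbitrary one- and two-qubit gates, with no restriction on connectivity.

### A. Results

Write $L=\lceil\log N\rceil$. By exchanging particles and holes we may assume $K\le N/2$.

**Theorem.** *For every $l$ there are constants $K_0$ and $\kappa$ with the following property. Let $K_0\le K\le N/2$, and let $n\in\{I,I+1\}$ and $\delta\in[1/N,1/2]$ satisfy*

$$
\binom NK\le(1-\delta)\,2^n . \tag{2}
$$

*Then there is an encoding into $n$ qubits in which every $l$-orbital gate is implemented exactly by a circuit on these $n$ qubits alone. The circuit has at most $K(L/\delta)^\kappa$ gates and depth at most $(L/\delta)^\kappa$.*

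Table I compares this with earlier work; see [5] for a recent review. Kirby et al. [6] made both qubit and gate counts polylogarithmic in $N$, but quadratic in $K$. The mappings of [7, 8] use exactly $I$ qubits, with gate counts exponential in $K$.

The closest results are the two structures of Carolan and Schaeffer [9]. Their succinct structure has linear gate count and low depth, with $O(K)$ extra qubits. Their implicit structure has $O(\log(N/K))$ extra qubits and takes $O(NKI)$ gates. Our theorem improves on these results as follows.

- The choice $n=I+1$, $\delta=1/2$ always satisfies (2). One extra qubit therefore suffices for nearly linear gate count and polylogarithmic depth.
- Compared with the implicit structure, the gate count falls from $O(N^3)$ to $N\,\mathrm{polylog}\,N$ at constant filling. At low filling, its dependence on $N$ falls from linear to polylogarithmic.
- Compared with the succinct structure, the $O(K)$ extra qubits shrink to one, for a polylogarithmic factor in size and depth.
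- The minimum $n=I$ is reached with circuits of polynomial size whenever the unused fraction $1-2^{-I}\binom NK$ is at least $1/N$.

| Mapping | Qubits | Gates per term | Origin |
|---|---|---|---|
| Bravyi-Kitaev | $N$ | $O(\log N)$ | [2] |
| Segment codes | $N/(1+\frac1{2K})$ | $O(K^2)$ | [3] |
| Polynomial codes | $O(K^2\log^4N)$ | $O(K^2\log^5N)$ | [6] |
| Minimal basis | $I$ | $N^{O(K)}$ | [7, 8] |
| Succinct structure | $I+O(K)$ | $O(I)$ | [9] |
| Implicit structure | $I+O(\log\frac NK)$ | $O(NKI)$ | [9] |
| Tree code | $I+1$ | $K\,\mathrm{polylog}\,N$ | here |
| Tree code, unused fraction $\delta\ge1/N$ | $I$ | $K\,\mathrm{poly}(L/\delta)$ | here |

*Table I. Mappings for $K$ fermions on $N$ orbitals. Earlier gate counts are quoted from [6, 9].*

The construction builds on several known ideas. The code is a form of enumerative coding [10] that uses Pătraşcu's spillover representation [11]. Reaching an orbital through a sequence of re-encodings is the strategy of the implicit structure in [9], which passes through up to $N$ orderings. We also use standard techniques for borrowed qubits [12–15]. The new ingredients are a layout of the spill that is cheap to decode, an in-place rotation of the coding tree, and a way to use vacant code words in place of the last clean ancilla.

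## II. Background

Throughout, implied constants depend only on $l$. We have $K\le K\log(N/K)\le n\le KL+1$. By choosing $K_0$ large, we can make $n/L$ exceed any given constant: it is $\Omega(K)$ if $K\le\sqrt N$, and $\Omega(K/\log K)$ otherwise. Every set of $O(L)$ qubits that appears below therefore fills at most half of the register.

### A. Counting along a tree

Divide $m$ orbitals holding $k$ particles into groups of sizes $m_1$ and $m_2$. We call the number $j$ of particles in the first group the *split*. It is *feasible* if $\max(0,k-m_2)\le j\le\min(k,m_1)$. The identity

$$
\binom mk=\sum_j\binom{m_1}{j}\binom{m_2}{k-j} \tag{3}
$$

allows configurations to be numbered recursively, but the numbers involved are as long as the register.

The spillover representation avoids such long arithmetic. It stores a configuration as a short integer, the *spill*, together with a bit string that we call the *tail*. When two groups are combined, arithmetic is done only on the spills, and the tails are concatenated.

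### B. Computing without clean qubits

We call a function of $O(L)$ bits *light* if it can be computed in a constant number of stages, each producing $\mathrm{poly}(L)$ bits. Every bit produced must be one of the following:

- a Boolean formula of depth $O(\log L)$ in the input bits and the bits of earlier stages;
- an entry of a fixed table of length at most $K+1$, addressed by such bits.

Comparison, multiplication, division with remainder and sums of $\mathrm{poly}(L)$ terms all have formulas of depth $O(\log L)$ on $O(L)$-bit integers [16]. Any constant number of rounds of such operations and table lookups is thus light.

**Lemma 1.** *Let $p$ be a light predicate of $O(L)$ input qubits. Each of the following operations has a circuit on the $n$ qubits with $n\,\mathrm{poly}(L)$ gates and depth $\mathrm{poly}(L)$:*

1. *flipping a non-input qubit if $p=1$, which we call a light flip;*
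2. *the phase $(-1)^p$;*
3. *a fixed permutation of the non-input qubits, applied if $p=1$.*

The proof is in Appendix A.

## III. Tree codes

We first define the code of a single tree node, and then the full code words. After that we state how the tree can be changed, and derive the theorem. The proofs of the two remaining lemmas are in Appendices B and C.

### A. The code of a node

Set $\beta=6L$. For $1\le m\le N$ and $0\le k\le m$, define

$$
w(m,k)=\frac{\binom mk}{1-(m-1)N^{-3}},\qquad
t(m,k)=\max\{0,\lfloor\log w\rfloor-\beta\},\qquad
S(m,k)=\Big\lfloor\frac{w}{2^{t}}\Big\rfloor . \tag{4}
$$

Then $1\le S<2^{\beta+1}$, and $S\ge2^\beta$ whenever $t>0$.

Consider a binary tree whose leaves are orbitals. A node with $m$ leaves and $k$ particles represents its configuration by a spill $0\le s<S(m,k)$ and a tail of $t(m,k)$ bits. The value of $k$ is supplied by the parent during decoding. A leaf has spill $0$ and an empty tail.

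For an inner node with split $j$, write $S_1=S(m_1,j)$ and $S_2=S(m_2,k-j)$, and define $t_1,t_2$ in the same way. Put

$$
\lambda_j=\min\{t-t_1-t_2,\ 2\beta+2\},\qquad a_j=\lceil S_1S_2/2^{\lambda_j}\rceil .
$$

We reserve $a_j$ consecutive spill values, starting at an offset $o_j$, for this split. The spills $s_1,s_2$ of the children determine the spill $s$ and a $\lambda_j$-bit number $y$, the *link*, through

$$
(s-o_j)\,2^{\lambda_j}+y=s_1S_2+s_2 . \tag{5}
$$

The tail of the node is the concatenation $y\,|\,\mathrm{tail}_1\,|\,\mathrm{tail}_2$, followed by zeros up to length $t$.

It remains to choose the offsets. Listing the splits in increasing order would make each $o_j$ a long sum depending on both $j$ and $k$. We instead sort the splits into residue classes, each containing only a few significant terms. Let

$$
\sigma^2=\frac{k(m-k)\,m_1m_2}{m^2(m-1)},\qquad q=\max\{1,\lfloor\sigma/L\rfloor\},\qquad Q=\lfloor S/q\rfloor .
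$$

Here $\sigma^2$ is the variance of the split of a uniformly random configuration. Write the deviation of $j$ from its rounded mean as

$$
d=j-\lfloor km_1/m\rfloor=gq+\rho,\qquad 0\le\rho<q, \tag{6}
$$

and define

$$
o_j=\rho\,Q+\sum_{\substack{j'<j\ \text{feasible}\\ j'\equiv j\ (\mathrm{mod}\ q)}}a_{j'} . \tag{7}
$$

We say that $j$ lies in the *window* if $|g|\le10L^2$.

**Lemma 2.** *For every feasible split, $t\ge t_1+t_2$. The $a_j$ of each residue class sum to at most $Q$. Every feasible split outside the window has $a_j=1$.*

The intervals $[o_j,o_j+a_j)$ are therefore disjoint and lie in $[0,S)$. Given $k$, the spill determines $j$, and (5) then gives $s_1$ and $s_2$.

For fixed $m_1,m_2$, both encoding and decoding of $(s,y)$ are light functions, with $k\le K$ as part of the input. Indeed, $S$, $t$ and $q$ come from tables indexed by a particle number. In (7), only the at most $20L^2+1$ window terms can differ from one, and they can be evaluated in parallel. To decode, compute $\rho=\lfloor s/Q\rfloor$ and compare $s$ with the window offsets of that class. Below and above the window, $g$ equals $s$ plus a light function of $k$ and $\rho$.

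### B. The code words

We call the first $l$ orbitals the *dock* and denote their occupations by $z\in\{0,1\}^l$. Let $T$ be any binary tree on the other $M=N-l$ orbitals. Its root holds $k=K-|z|$ particles.

For each $z$, cut the range $[0,S(M,k))$ of the root spill into blocks according to the binary expansion of $S(M,k)$. A block of length $2^h$ is given $2^{h+t(M,k)}$ consecutive $n$-bit words. We lay out the $O(L)$ blocks of all patterns $z$ in order of decreasing word count, starting from the word zero. Each block then receives exactly the words with one fixed prefix. The code word is

$$
e_T(\nu)=\underbrace{\text{prefix}\ \big|\ \text{position of }s\text{ in its block}}_{\text{root field}}\ \big|\ \text{tail of the root}. \tag{8}
$$

By (2)–(4), the number of words laid out is at most

$$
\sum_z w(M,K-|z|)\le\frac{\binom NK}{1-N^{-2}}\le\Big(1-\frac\delta2\Big)2^n . \tag{9}
$$

So the blocks fit, and $e_T$ is an encoding.

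The root field has $n-t(M,k)$ bits. This is $O(L)$, because $\binom NK\le N^l\binom Mk$. In particular $t(M,k)>0$, so $S(M,k)\ge2^\beta$ and the root field has at least $\beta$ bits. With $u=\lceil\log(2/\delta)\rceil\le\beta$, the bound (9) also gives:

$$
\text{no root field begins with } u \text{ ones.} \tag{10}
$$

### C. Moving the root

Build a balanced tree on the orbitals $l+2,\dots,N$ in their natural order, with the sizes of siblings differing by at most one. Call its root $v_0$. We identify each node $v$ with its subtree, and we define a tree $A_v$ on the non-dock orbitals outside it:

- $A_{v_0}$ is the single leaf $l+1$;
- if $v'$ is a child of $v$ with sibling $v''$, then $A_{v'}=(A_v,v'')$.

Let $T_v=(A_v,v)$. The encoding of the theorem is $e=e_{T_{v_0}}$. A subtree without particles has spill zero and an empty tail, so only $O(KL)$ nodes matter. Hence $e$ and its inverse can be computed classically in time $\mathrm{poly}(K,L)$.

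**Lemma 3.** *Each of the following maps has a circuit on the $n$ qubits with $n\,\mathrm{poly}(L/\delta)$ gates and depth $\mathrm{poly}(L/\delta)$:*

*(a) $|e_{T_v}(\nu)\rangle\mapsto|e_{T_{v'}}(\nu)\rangle$, where $v'$ is a child of $v$;*

*(b) $|e_T(\nu)\rangle\mapsto|e_T(\nu')\rangle$, where the leaf $i$ is a child of the root of $T$, and $\nu'$ is $\nu$ with the occupations of $i$ and a given dock orbital exchanged.*

### D. Fermionic gates

We now prove the theorem. Suppose first that the gate acts only on the dock. In the basis (1), it mixes patterns $z$ of equal weight, with amplitudes that do not depend on the other orbitals. Such patterns share the same spill, tail and division into blocks. Their code words differ only in their prefixes, which have equal length.

The encoded gate is therefore a product of $O(L)$ unitaries, one for each weight and block. Each mixes a constant number of basis states of the first $O(L)$ qubits, and so is a product of $O(1)$ two-level unitaries. These have exact, ancilla-free circuits of size $\mathrm{poly}(L)$ [12].

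A general gate is brought to the dock by conjugation with at most $l$ fermionic swaps. The swap of a dock orbital $i'$ and an orbital $i>l$ exchanges $c_{i'}$ with $c_i$ and fixes the vacuum. On (1) it exchanges the two occupations and multiplies by

$$
(-1)^{\nu_{i'}\nu_i+(\nu_{i'}+\nu_i)P},\qquad P=\sum_{i'<r<i}\nu_r . \tag{11}
$$

Let $k_v$ be the number of particles in $v$. For $i>l+1$ we have

$$
P=\sum_{i'<r\le l}z_r+\big(K-|z|-k_{v_0}\big)+\sum_{v\to v'}(k_v-k_{v'}), \tag{12}
$$

where the last sum runs over the steps to a right child on the path from $v_0$ to $i$. For $i=l+1$ only the first sum is present, and no path is needed.

In the encoding $e_{T_v}$, both $z$ and $k_v$ are light functions of the first $O(L)$ qubits. The swap is performed in three steps.

1. Descend from $T_{v_0}$ to $T_i$ with Lemma 3(a). On the way, apply $(-1)^{z_{i'}P}$ term by term, using (12) and Lemma 1.
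2. Apply the phase $(-1)^{z_{i'}\nu_i}$ and the exchange of Lemma 3(b).
3. Ascend to $T_{v_0}$, again applying $(-1)^{z_{i'}P}$.

The exchange leaves $P$ unchanged, and afterwards $z_{i'}$ holds the old value of $\nu_i$. The phases therefore multiply to (11). We have used Lemmas 1 and 3 only $O(L)$ times, and $n\le KL+1$. This proves the theorem. ∎

## IV. Examples

### A. Large basis sets

In quantum chemistry, accuracy is gained by taking many more orbitals than electrons. For $N=K^3$, the implicit structure of [9] uses $O(\log K)$ extra qubits and $O(K^5\log K)$ gates per term. The tree code uses at most one extra qubit and $K\,\mathrm{polylog}\,K$ gates.

### B. Fermi-Hubbard model

When both spin populations are conserved, one can append one code for each spin, as in [3]. Order all spin-up orbitals before the spin-down ones. The swaps (11) then act within a single code. A term that conserves both populations is even in each species, so it acts on the two docks without further signs. It is implemented by two-level unitaries on pairs of prefixes.

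Take a $2^r\times2^r$ lattice at half filling, with $r$ large. Each spin has $N=4^r$ orbitals and $K=N/2$ particles. The standard bounds on the central binomial coefficient give

$$
\tfrac1{\sqrt2}\,2^{N-r}<\binom N{N/2}<\sqrt{\tfrac2\pi}\;2^{N-r}.
$$

Thus (2) holds with $n=N-r$ and $\delta=1/5$. Every hopping or interaction term runs on $2(N-r)$ qubits with $N\,\mathrm{polylog}\,N$ gates. The joint sector has dimension greater than $2^{2(N-r)-1}$, so no encoding of it has fewer qubits.

## V. Conclusion and future work

We have shown that particle conservation can be exploited to within one qubit of the counting bound, while each term keeps a circuit of nearly linear size and polylogarithmic depth.

The result is asymptotic. We have not optimized $K_0$ or $\kappa$, both are large, and we claim no advantage for small systems. We also do not show that the gate count is optimal at this number of qubits. Finally, our bound for $n=I$ deteriorates when $\binom NK$ lies just below a power of two, and it would be interesting to remove this dependence on $\delta$.

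## Appendix A: Circuits for light functions

This appendix proves Lemma 1. Call a Boolean function $p$ of the input qubits *available* if we have a circuit that adds it modulo 2 to any chosen non-input qubit and changes nothing else. Such a circuit may borrow any other non-input qubit, even one that an enclosing circuit is using, because it restores that qubit whatever its value. Borrowed space therefore does not accumulate.

The input bits themselves are available. We use the following three constructions.

**Formulas [13].** Negation takes one NOT gate. If $p$ and $p'$ are available, borrow two qubits $b_1,b_2$ and use

$$
b_1b_2+(b_1+p)b_2+(b_1+p)(b_2+p')+b_1(b_2+p')=pp'\pmod 2 .
$$

Four Toffoli gates, interleaved with four additions of $p$ or $p'$, add $pp'$ to the target and restore $b_1,b_2$. A formula of depth $O(\log L)$ thus needs $4^{O(\log L)}=\mathrm{poly}(L)$ calls to its variables.

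**Conditional permutations.** Consider at most $n/8$ disjoint swaps, and borrow one further qubit $b_r$ for each. Apply each swap controlled on its $b_r$, add $p$ to all the $b_r$, and repeat both steps. The net effect is to apply the swaps exactly when $p=1$.

To add $p$ to all the $b_r$, conjugate its addition to $b_1$ with a CNOT tree that maps $(1,0,\dots,0)$ to $(1,\dots,1)$. The total cost is two calls and $O(n)$ further gates, in depth $O(\log n)$. Every permutation is a product of two layers of disjoint swaps, so a constant number of such batches suffices.

**Tables [14].** Let the table have $2^h\le n/8$ entries, and let the bits of the address $\alpha$ be available. Borrow an array of $2^h$ qubits. With $h$ conditional permutations, move position $r$ to $r\oplus\alpha$. Add position $0$ to the target, and undo the permutations. This adds the array's entry at $\alpha$ to the target.

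Do this once before and once after adding the table to the array with NOT gates, and then remove the table. The unknown contents of the array cancel. A table of length $K+1\le n+1$ is cut into $O(1)$ such pieces, and a formula selects among them.

Each stage of a light function therefore needs $\mathrm{poly}(L)$ calls to earlier stages, plus $n\,\mathrm{poly}(L)$ gates in depth $\mathrm{poly}(L)$. The number of stages is constant, which proves items 1 and 3. For item 2, apply $Z$ to a borrowed qubit, add $p$ to it, and repeat both steps. ∎

## Appendix B: Capacity of a node

This appendix proves Lemma 2. Put $\eta=N^{-3}$, and let

$$
p_j=\binom{m_1}j\binom{m_2}{k-j}\Big/\binom mk .
$$

The denominators in (4) satisfy

$$
(1-\eta)\big(1-(m_1-1)\eta\big)\big(1-(m_2-1)\eta\big)\ge1-(m-1)\eta .
$$

It follows that

$$
w(m_1,j)\,w(m_2,k-j)\le(1-\eta)\,p_j\,w(m,k). \tag{B1}
$$

Both factors on the left are at least one. The function $x\mapsto\max\{0,\lfloor x\rfloor-\beta\}$ is non-decreasing and superadditive for $x\ge0$, so (B1) gives $t\ge t_1+t_2$.

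Let $\omega=w(m,k)/2^t$, so that $S=\lfloor\omega\rfloor$ and $\omega<2^{\beta+1}$. Then

$$
a_j=\lceil x_j\rceil,\qquad x_j:=S_1S_2\,2^{t_1+t_2-t}\le(1-\eta)\,p_j\,\omega . \tag{B2}
$$

The first equality also holds when $\lambda_j$ is capped at $2\beta+2$, because both sides are then one.

We use the fact that a hypergeometric random variable has the distribution of a sum of independent Bernoulli variables [17]. Let $X$ be such a sum with distribution $(p_j)$. Its mean is $km_1/m$ and its variance is $\sigma^2$.

**Splits outside the window.** If $|g|>10L^2$, then $|d|\ge10qL^2+1$ by (6). So $j$ is at distance at least $x=10qL^2$ from the mean. Since $\sigma<2qL$, Bernstein's inequality gives

$$
p_j\le2\exp\Big(-\frac{x^2}{2\sigma^2+2x/3}\Big)\le2e^{-6L^2}\le2^{-\beta-1}.
$$

By (B2) we have $0<x_j<1$, and hence $a_j=1$.

**Class sums for $t=0$.** In this case

$$
\sigma^2\le\min(k,m-k)\le\log\binom mk<\beta+1<4L^2 ,
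$$

so $q=1$. All $x_j$ are integers, and (B2) gives $\sum_ja_j\le\lfloor\omega\rfloor=Q$.

**Class sums for $t>0$.** Now $\omega\ge2^\beta\ge N^6$. A Bernoulli variable of variance $\sigma_r^2$ has a characteristic function of squared modulus $1-4\sigma_r^2\sin^2(\theta/2)$. Multiplying these gives

$$
|\mathbb E\,e^{i\theta X}|\le\exp\big(-2\sigma^2\sin^2(\theta/2)\big).
$$

Suppose $q\ge2$, so that $q\le\sigma/L$. For $\theta=2\pi r/q$ with $0<r<q$ we have $\sin(\theta/2)\ge2/q$, and the bound is at most $e^{-8L^2}$. Fourier inversion on $\mathbb Z_q$ shows that every residue class satisfies

$$
q\sum_{j\text{ in the class}}p_j\le1+qe^{-8L^2}\le1+\eta/2 .
$$

For $q=1$ this is trivial. There are at most $N$ feasible splits and $q\le N$, so (B2) gives

$$
q\sum_{j\text{ in the class}}a_j\le(1-\eta)(1+\eta/2)\,\omega+N^2\le\omega-\frac{\eta\omega}2+N^2\le\omega .
$$

The left side is an integer, so it is at most $S$. The class sum is therefore at most $Q$. ∎

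## Appendix C: Converting between trees in place

This appendix proves Lemma 3 in three steps. We first confine the difference between the two code words to $O(L)$ qubits. We then rewrite those qubits using $O(\log L)$ clean ancillas, and finally remove the ancillas. All circuits are built from classical reversible gates, so it suffices to follow basis states.

We treat part (a), and give the changes for part (b) at the end. Write $A=A_v$, $B=v''$ and $C=v'$. The old tree is $(A,(B,C))$ or $(A,(C,B))$, and the new tree is $((A,B),C)$. Each has a root and one *inner node* above the three subtrees. The two code words share the tails of $A,B,C$, of lengths $t_A,t_B,t_C$. They also share the data

$$
\Delta=(z,k_A,k_B,k_C,s_A,s_B,s_C).
$$

For either tree, define the *head* to be the root field, followed by the root link and the inner link. The head is defined for every $\Delta$ with consistent particle numbers and spills in range. It determines its own length and the data $\Delta$. By Section III A, the maps between $\Delta$ and the head are light in both directions. Let $F=O(L)$ bound the length of all heads.

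### 1. Gathering the head

We rearrange the code word into the form

$$
\text{head}\ |\ 0\cdots0\ |\ \mathrm{tail}_A\ |\ \mathrm{tail}_B\ |\ \mathrm{tail}_C . \tag{C1}
$$

This permutes $O(1)$ blocks of bits and leaves the root field and root link in place. These two determine the inner spill, hence both splits, and hence all block boundaries.

We treat each of the $O(L)$ possible joint lengths $h$ of root field and root link in turn. Every operation is conditioned on the first $h$ bits being a complete root field and link, which holds for exactly one $h$. The boundaries are then light functions of these $h$ bits, and only the other $n-h$ qubits move.

It suffices to exchange two adjacent blocks. Cut both into pieces according to the binary expansions of their lengths, and move each piece of the first past each piece of the second. This takes $O(L^2)$ conditional exchanges of adjacent pieces, each with fixed lengths and with a position that is a light function.

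For each exchange, cyclically shift the $n-h$ qubits so that the pair comes first, exchange the pieces, and shift back. A cyclic shift by a light amount consists of $O(L)$ conditional fixed permutations. By Lemma 1, reaching (C1) costs $n\,\mathrm{poly}(L)$ gates and depth $\mathrm{poly}(L)$. The new code word is obtained from its own form (C1) by the inverse procedure.

Put $f=\min\{F,\ n-t_A-t_B-t_C\}$. Both heads have length at most $f$, and the two forms (C1) agree beyond the first $f$ bits.

Let $\mathcal D$ be the set of $F$-bit strings whose first $f$ bits are the zero-padded old head of some $\Delta$, with $f$ determined by $\Delta$. Define $\mathcal D'$ in the same way with the new head. Replacing one padded head by the other is a bijection

$$
U:\mathcal D\to\mathcal D' .
$$

Membership in either set is light: decode, check the ranges, re-encode and compare. It remains to implement $U$.

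### 2. Rewriting the head with few clean ancillas

We pass from the old head to the new one through a chain of $O(1)$ tuples, each with $O(1)$ integer entries. Two kinds of move are allowed, together with their inverses:

- a *shift* $x\mapsto\pm x+\phi$;
- a *division* $x\mapsto(\lfloor x/\phi\rfloor,\ x\bmod\phi)$, for $x\ge0$ and $\phi\ge1$.

Here $\phi$ is a light function of the other entries. Entries equal to zero may be added or dropped.

The moves may depend on a *label*, which records:

- the indices of the old and new prefixes, the value of $f$, and the link lengths;
- for each of the four nodes involved, the value of $g$ if the split is in the window, and the sign of $g$ otherwise;
- the signs and bit lengths of all entries and divisors in the chain.

The label has $O(\log L)$ bits and is a light function of $\Delta$.

Define the *size* of a tuple as $\prod(1+|x|)$ over its entries. We will show that every tuple in the chain has size $O(L^4)\,2^f$. Each then fits into $f+O(\log L)$ bits.

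**Opening a node.** Suppose the particle number of a node is known from the label and the other entries. We transform its spill and link by

$$
(s,y)\to(\rho,\ s\bmod Q,\ y)\to(\rho,\ g,\ s-o_j,\ y)\to(d,\ s-o_j,\ y)\to(d,\ s_1S_2+s_2)\to(d,s_1,s_2). \tag{C2}
$$

The five arrows are realized as follows.

1. Divide by $Q$.
2. Inside the window, $g$ is a constant given by the label, and $s\bmod Q$ is shifted to $s-o_j$. Outside the window, $s-o_j=0$, and $s\bmod Q$ is shifted to $g$, as in Section III A.
3. Undo a division by $q$, using (6). For $g<0$, use shifts and the identity $-d-1=(-g-1)q+(q-1-\rho)$.
4. Undo a division by $2^{\lambda_j}$, using (5).
5. Divide by $S_2$, which is now determined by $d$.

To bound the sizes, we claim that $(1+|g|)\,a_j\le11L^2Q$. Inside the window this follows from $a_j\le Q$. Outside it, $a_j=1$. Since $\lfloor km_1/m\rfloor$ is feasible, the class of $j$ contains at least $|g|$ feasible splits, so $|g|\le Q$ by Lemma 2. This proves the claim.

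We also have $qQ\le S$, $\ 1+|d|\le q(1+|g|)$ and $S_1S_2\le a_j2^{\lambda_j}$. Every tuple met in (C2) therefore has size at most $11L^2S\,2^{\lambda_j}$, and

$$
(1+|d|)\,S_1S_2\le11L^2\,S\,2^{\lambda_j}. \tag{C3}
$$

Starting from the old head, recover the root spill by a constant shift. Then open the root, followed by the inner node. The range of the root spill times the ranges of the two links is at most $2^f$. By (C3), all tuples have size at most $(11L^2)^2\,2^f$. We arrive at

$$
(d_1,d_2,s_A,s_B,s_C),
$$

where $d_1$ belongs to the root and $d_2$ to the inner node. The new head opens in the same way to $(d_1',d_2',s_A,s_B,s_C)$, with the same bound. We will run this second chain backwards.

**Changing the deviations.** The two opened tuples are connected by

$$
(d_1,d_2)\to(d_1,d_1')\to(d_2',d_1'). \tag{C4}
$$

Both moves are shifts. The entry $d_1$ fixes $k_A$, and then $d_2$ and $d_1'$ each equal $\pm k_C$ plus a known term. Likewise $d_1'$ fixes $k_C$, and then $d_1$ and $d_2'$ each equal $k_A$ plus a known term.

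We must bound the size of the middle tuple. With $k=K-|z|$, set

$$
\alpha=k_A-\frac{km_A}M,\qquad\gamma=k_C-\frac{km_C}M,\qquad
\theta=\frac{m_C}{m_B+m_C},\qquad\theta'=\frac{m_A}{m_A+m_B}.
$$

We have $\theta'\le1$, and $\theta\le2/3$ because $B$ and $C$ are siblings in the balanced tree. Up to errors of at most one, (6) gives

$$
|d_1|=|\alpha|,\qquad|d_2|=|\gamma+\theta\alpha|,\qquad|d_1'|=|\gamma|,\qquad|d_2'|=|\alpha+\theta'\gamma| .
$$

There are two cases.

- If $|\gamma|\ge\frac56|\alpha|$, then $|\gamma+\theta\alpha|\ge|\gamma|/5$, so $1+|d_1'|=O(1+|d_2|)$.
- Otherwise $|\alpha+\theta'\gamma|\ge|\alpha|/6$, so $1+|d_1|=O(1+|d_2'|)$.

In either case the middle tuple of (C4) is at most a constant factor larger than one of its neighbours. This completes the size bound.

**Implementing the moves.** Fix a value of the label. Signs and lengths are then known, so each entry is stored as its absolute value on a fixed set of qubits. All other work qubits are zero.

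A shift is performed modulo $2^h$, where $h$ is the larger of the entry's lengths before and after. Negation amounts to complementing the bits and adding one. To add $\phi$, update the bits from the most significant to the least. Each bit changes by a light function of $\phi$ and the lower bits, which are still untouched. A shift thus takes $O(L)$ light flips.

For a division, let $x$ have $h$ bits and $\phi$ have $h'$ bits. If $h<h'$ there is nothing to do. Otherwise, for $r=h-h',\dots,0$, write the truth value of $x\ge2^r\phi$ into a zero qubit, and subtract $2^r\phi$ conditioned on that qubit. Afterwards $x<2^{r+h'}$, so the higher qubits of $x$ can hold later quotient bits. The division takes $O(L^2)$ light flips and occupies at most $h+2$ qubits.

The full circuit $G$ begins by writing the label into $O(\log L)$ clean ancillas. Then, conditioned on each of the $\mathrm{poly}(L)$ label values in turn, it does the following:

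1. It erases the old prefix.
2. It runs the chain on the first $f$ qubits and $O(\log L)$ further ancillas.
3. It moves the resulting bits to their places in the new head and writes the new prefix.

Finally it erases the label, which is also a light function of the new head. So $G$ consists of $\mathrm{poly}(L)$ light flips, uses $O(\log L)$ ancillas, and satisfies

$$
G(x,0)=(Ux,0)\qquad\text{for all }x\in\mathcal D .
$$

### 3. Removing the ancillas

Among the code qubits beyond the first $F$, choose a register $Y$ to stand in for the ancillas, and a disjoint register $R$ of $u$ qubits. Their contents are arbitrary. As with conditionally clean ancillas [15], we treat one value of $Y$ at a time.

Fix values $Y_0$ of $Y$ and $r$ of $R$, and let $\bar r$ be $r$ with its last bit inverted. Define two operations:

- $\tilde G$ is $G$ with $Y$ as its ancillas, conjugated by the NOT gates that map $Y_0$ to zero, and with every flip conditioned on $R=r$.
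- $\tau$ is the light flip that exchanges $R=r$ and $R=\bar r$ when $Y=Y_0$ and $x\in\mathcal D'$.

The operation $\tau$ is a product of disjoint transpositions. Conjugating them one by one shows that $\tilde G^{-1}\tau\tilde G$ exchanges

$$
(x,Y_0,r)\leftrightarrow(Ux,Y_0,\bar r)\qquad(x\in\mathcal D)
$$

and fixes every other string. This holds regardless of what $G$ does on other inputs.

Let $W_r$ be the product of $\tau\tilde G^{-1}\tau\tilde G$ over all $Y_0$. It maps $(x,Y,r)$ to $(Ux,Y,r)$ for all $x\in\mathcal D$ and all $Y$. It fixes every string with $R\notin\{r,\bar r\}$ or with $x\notin\mathcal D\cup\mathcal D'$.

Strings with $R=\bar r$ may be damaged by $W_r$, so we first move them to vacant code words. Let $x_{\rm top}$ denote the first $u$ bits of $x$, and let $\Pi_r$ exchange

$$
(x_{\rm top}=b,\ R=\bar r)\ \leftrightarrow\ (x_{\rm top}=1^u,\ R=b)\qquad\text{for all }b\ne1^u .
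$$

These are fewer than $2^u$ disjoint transpositions on $2u$ bits, each a product of $O(u)$ light flips.

By (10), no string in $\mathcal D\cup\mathcal D'$ begins with $1^u$. So for $x\in\mathcal D\cup\mathcal D'$, the operation $\Pi_r$ moves $x$ out of this set if $R=\bar r$, and does nothing otherwise. It follows that $\Pi_rW_r\Pi_r$ applies $U$ when $R=r$ and $x\in\mathcal D$, and does nothing when $R\ne r$ and $x\in\mathcal D\cup\mathcal D'$.

The product of $\Pi_rW_r\Pi_r$ over all $r$ therefore applies $U$ exactly once to every $x\in\mathcal D$, and restores $Y$ and $R$. There are $\mathrm{poly}(L)$ values of $Y_0$ and $2^u\le4/\delta$ values of $r$, so it consists of $\mathrm{poly}(L/\delta)$ light flips. Lemma 1 now gives part (a).

For part (b), let $A$ be the child of the root other than the leaf $i$. The exchange does not alter the particle number, spill or tail of $A$. The head consists of the root field and root link alone, and $\Delta=(z,\nu_i,s_A)$. We add $\nu_i$ to the label, which then fixes $z$ and $d$ both before and after the exchange. The chain opens the root by (C2), shifts $d$ by a constant, and closes the root with the new dock pattern. Steps 1 and 3 apply unchanged, with a single tail. ∎
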